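\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=1.08in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\dd}{\,d}
\newcommand{\E}{\mathbb E_\nu}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\nn}{\mathbf n}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}

\begin{document}
\title[Endpoint capacity without strict stability]{Endpoint capacity without strict stability:\\ complete expansions and general obstacles}
\author{Claude}
\date{Autonomous unpublished manuscript}

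\begin{abstract}
Let $K$ be a smooth compact domain with a unique least-area enclosure, in a complete manifold satisfying a Euclidean isoperimetric inequality. As $p\downarrow1$, the $p$-capacity of $K$ tends to the area of that enclosure. Park found the first corrections when $\partial K$ is a strictly stable outermost minimal hypersurface. We remove the assumption of strict stability. The capacity of a minimal boundary is governed by the area of the leaves of a canonical foliation. If this area departs from its minimum to order $k$, the leading relative correction is $\frac1k(p-1)|\log(p-1)|$, the boundary layer has density proportional to $e^{-z^k}$, and the capacity has an asymptotic expansion to all orders. We also treat infinite $k$. Finally, we find the first correction for general obstacles with a strictly stable enclosure.
\end{abstract}
\maketitle

\section{Introduction}

The $p$-capacity of a compact set $K$ in a Riemannian manifold $(M^n,\mathfrak g)$ is
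\begin{equation}\label{eq:cap}
 C_M(p)=\inf\Bigl\{\int_M|\nabla u|^p\dd V:\ u\in\operatorname{Lip}_c(M),\ u=1\text{ on }K\Bigr\}.
\end{equation}
The limit $p\downarrow1$ links it to minimal hypersurfaces. In this limit the capacitary potentials produce the weak inverse mean curvature flow of Huisken--Ilmanen \cite{HI,Moser,KN}, and capacity inequalities yield the Penrose inequality \cite{AMMO}. The capacity itself tends to the least area of a hypersurface enclosing $K$. This is due to Agostiniani--Fogagnolo--Mazzieri \cite{AFM} in $\R^n$ and to Fogagnolo--Mazzieri \cite{FM} on manifolds.

The closest work on the terms after this limit is that of Park \cite{Park}. For a connected, strictly stable, outermost minimal boundary of area $A$ in an asymptotically flat manifold of dimension $3\le n\le7$, Park proved that
\begin{equation}\label{eq:park}
 \log\frac{C_M(1+\eps)}A=\frac\eps2|\log\eps|+\kappa_0\eps+\kappa_1\eps^{3/2}+O(\eps^2),
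\end{equation}
with coefficients given by the positive solution of $Jg=g^{-1}$, where $J$ is the Jacobi operator. The same paper identifies a Gaussian boundary layer and the limiting variance of the logarithmic gradient, and records the first correction for a strictly mean-convex collar. Related boundary estimates for $p$-harmonic functions were obtained by Peres--Wang \cite{PW}.

This leaves three questions. An outermost minimal boundary is stable but need not be strictly stable, and then $Jg=g^{-1}$ has no positive solution: what replaces \eqref{eq:park}? Does the expansion continue? And what is the correction for a general set, whose least-area enclosure touches it only in part? We answer the first two, and the third when the enclosure is strictly stable.

\subsection*{Setting and main results}
Let $(M^n,\mathfrak g)$, $n\ge2$, be smooth, connected, complete, noncompact and without boundary, and suppose that $|E|^{(n-1)/n}\le C\,P(E)$ for all bounded sets $E$, where $P$ is the perimeter. Let $K$ be a compact domain with smooth boundary. We assume throughout:
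\begin{itemize}
\item[(H)] Among the sets of finite volume containing $K$, the perimeter has a unique minimizer $\Omega$ up to null sets. It is bounded, and $\Sigma=\partial\Omega$ is of class $C^{1,1}$.
\end{itemize}
Boundedness of minimizers follows from the density estimates, and for $n\le7$ the regularity is automatic \cite[Theorem 1.3]{HI}. After the boundary is filled in, the manifolds of \cite{Park} satisfy the isoperimetric inequality \cite[Section 1]{FM}. They satisfy (H) with $\Omega=K$, whether or not $\Sigma$ is strictly stable, because a connected outermost minimal boundary is strictly outward minimizing (see \cite[Lemma 4.1]{Park}).

Let $N$ be the outward normal of $\Sigma$, and write
\begin{gather*}
 p=1+\eps,\qquad A=|\Sigma|,\qquad d\nu=A^{-1}dA,\qquad \E\phi=\int_\Sigma\phi\dd\nu,\\
 J=-\Delta+V,\qquad V=-|\mathrm{II}|^2-\Ric(N,N),\qquad Q(v)=\int_\Sigma\bigl(|\nabla v|^2+Vv^2\bigr)\dd A.
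\end{gather*}
We abbreviate $C_M=C_M(1+\eps)$. The capacitary potential is $u_\eps$, and $d\mu_\eps=C_M^{-1}|\nabla u_\eps|^p\dd V$ is its energy measure.

Suppose first that $\Omega=K$ and that $\Sigma$ is connected and minimal. By Lemma~\ref{lem:foliation} there are a unique $g>0$ and $\sigma\ge0$ with
\begin{equation}\label{eq:g}
 Jg=\sigma/g,\qquad \E\log g=0,
\end{equation}
and a \emph{canonical foliation} $(\Sigma_t)_{0\le t\le d}$ of an exterior collar by normal graphs whose mean curvature is a multiple of $1/g$. It is parametrized so that the logarithm of the lapse has mean zero on each leaf. We use coordinates $(x,t)$ along its orthogonal trajectories, and put $a(t)=|\Sigma_t|$. The \emph{type} of $\Sigma$ is the order $k\in\{2,3,\dots,\infty\}$ to which $a-A$ vanishes at $t=0$. Strict stability is equivalent to $k=2$. For $k<\infty$ define $b>0$, $\delta$, $z$ and $\gamma_k$ by
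\[
 \frac{a(t)}A=1+bt^k+O(t^{k+1}),\qquad \delta=\Bigl(\frac\eps b\Bigr)^{1/k},\qquad z=\frac t\delta,\qquad \gamma_k(z)=\frac{e^{-z^k}}{\Gamma(1+1/k)}.
\]
For every $k$, let $\rho_\eps$ be the probability measure on $[0,d]$ proportional to $a(t)^{-1/\eps}dt$.

\begin{maintheorem}[Endpoint capacity and boundary layer]\label{thm:A}
Suppose that $\Omega=K$ and that $\Sigma$ is connected and minimal. For every small fixed $d>0$ the following hold as $\eps\downarrow0$.
\begin{enumerate}
\item[\textup{(i)}] \textup{(Capacity.)} If $k<\infty$, then
\begin{equation}\label{eq:A}
 C_M=\Bigl(\int_0^da(t)^{-1/\eps}\dd t\Bigr)^{-\eps}\bigl(1+O(\eps^2)\bigr).
\end{equation}
If $k=\infty$, the same holds with error $O(\eps^{4/3})$. In all cases $\log(C_M/A)/(\eps|\log\eps|)\to1/k$.
\item[\textup{(ii)}] \textup{(Layer.)} We have $\|\mu_\eps-\nu\otimes\rho_\eps\|_{\mathrm{TV}}\to0$. If $k<\infty$, then the restriction of $\mu_\eps$ to the collar, written in the variables $(x,z)$, is within $C\delta$ of $\nu\otimes\gamma_k(z)\dd z$ in total variation, and
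\[
 \sup_{x,\ 0\le z\le d/\delta}\Bigl|u_\eps(x,\delta z)-\int_z^\infty\gamma_k\Bigr|+\sup_\Sigma\Bigl|\delta g|\nabla u_\eps|-\gamma_k(0)\Bigr|\le C\delta .
\]
\item[\textup{(iii)}] \textup{(Logarithmic variance.)} If $k<\infty$, $n\ge3$, and $M$ is asymptotically flat with one end, then
\[
 \Var_{\mu_\eps}\bigl(\log|\nabla u_\eps|\bigr)=\frac1k+\Var_\nu(\log g)+O\bigl(\delta+\sqrt\eps\,|\log\eps|^2\bigr).
\]
\end{enumerate}
\end{maintheorem}

For $k=2$ this recovers \cite[Theorem A]{Park}, in slightly different collar coordinates; the function used there is $g/\sqrt\sigma$. The next theorem is new also for $k=2$.

\begin{maintheorem}[Complete expansion]\label{thm:B}
In Theorem~\ref{thm:A}, let $k<\infty$ and $k^*=\operatorname{lcm}(2,k)$. There are numbers $\kappa_j$ and functions $G_j\in C^\infty(\Sigma)$, depending only on the infinite jet of $\mathfrak g$ along $\Sigma$, such that for every $L\ge1$
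\begin{align*}
 \log\frac{C_M}A&=\frac\eps k|\log\eps|+\eps\sum_{j<L}\kappa_j\eps^{j/k^*}+O(\eps^{1+L/k^*}),\\
 \eps^{1/k}|\nabla u_\eps|&=\sum_{j<L}G_j\eps^{j/k^*}+O(\eps^{L/k^*})\qquad\text{uniformly on }\Sigma.
\end{align*}
The first coefficient is $\kappa_0=\frac1k\log b-\log\Gamma(1+\frac1k)$.
\end{maintheorem}

\begin{remark}
Every type occurs among rotationally symmetric outermost minimal boundaries. If $\mathfrak g$ is real analytic near $\Sigma$, then $k<\infty$: the implicit function theorem defining the leaves is then analytic, and $a(t)>A$ for $t>0$. If $\Sigma=\partial K$ has several minimal components, Proposition~\ref{prop:loc} shows that $C_M$ is, up to an exponentially small error, a sum of one term for each component, and each term has the asymptotics above. In dimension three, Theorem~\ref{thm:A}(i) shows that the Schwarzschild deficit of \cite[Theorem B]{Park} is $+\infty$ whenever $k>2$.
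\end{remark}

Now let $K$ be any domain satisfying (H). The mean curvature $H$ of $\Sigma$ is bounded and nonnegative, and it vanishes on the free part $F=\Sigma\setminus K$. Put
\[
 \Sigma_+=\{H>0\},\qquad Z=\{H=0\},\qquad \mathcal H=\{v\in H^1(\Sigma):v=0\text{ a.e. on }\Sigma_+\}.
\]
Call $\Sigma$ \emph{strictly stable} if $Q>0$ on $\mathcal H\setminus\{0\}$, and consider the condition
\begin{itemize}
\item[(L)] $\log H\in L^1(\Sigma_+)$, and $\log v\in L^1(Z)$ for some nonnegative $v\in\mathcal H$.
\end{itemize}
It holds, for example, if $\partial K$ has positive mean curvature at every point of $\Sigma\cap K$ (Lemma~\ref{lem:L}). Under these two assumptions, let $g_Z$ maximize $\int_Z\log v$ over the nonnegative $v\in\mathcal H$ with $Q(v)\le|Z|$. Its Euler--Lagrange equation is $Jg_Z=1/g_Z$ in $Z$ with zero boundary values, a singular Dirichlet problem of the kind studied in \cite{CRT}.

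\begin{maintheorem}[General obstacles]\label{thm:C}
Suppose that $\Sigma$ is strictly stable and that \textup{(L)} holds. Define $R_\eps$ by
\[
 C_M=A+\eps\int_{\Sigma_+}\log\frac H\eps\dd A-\eps\int_Z\log\Bigl(\sqrt{\frac{\pi\eps}2}\,g_Z\Bigr)\dd A-\eps R_\eps .
\]
Then $0\le\liminf R_\eps\le\limsup R_\eps\le|F|\log2$. In particular,
\[
 C_M=A+\bigl(|\Sigma_+|+\tfrac12|Z|\bigr)\eps|\log\eps|+O(\eps).
\]
Moreover, $R_\eps\to|F|\log2$ if $F=\emptyset$ or $\mathcal H=H^1_0(F)$.
\end{maintheorem}

\begin{remark}
The equality $\mathcal H=H^1_0(F)$ holds when the contact set $\Sigma\cap K$ is the closure of a Lipschitz domain in $\Sigma$ on which $H>0$ almost everywhere. For instance, let $K\subset\R^2$ be connected. Suppose that the boundary of its convex hull consists of finitely many nondegenerate closed arcs of $\partial K$ of positive curvature, joined by open segments of lengths $L_j$ disjoint from $K$. On the $j$th segment, $-g_Z''=1/g_Z$ is solved by $g_Z=dx/ds=L_j(2\pi)^{-1/2}e^{-s^2/2}$, $s\in\R$, where $x$ is arclength. Hence
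\[
 C_M=A+\eps\int_{\Sigma\cap K}\log\frac H\eps+\eps\sum_jL_j\log\frac{\sqrt{e/\eps}}{L_j}+o(\eps).
\]
Outside the two cases named in Theorem~\ref{thm:C}, we only confine the coefficient of $\eps$ to an interval. We do not treat nonunique enclosures, or degenerate enclosures other than minimal boundaries.
\end{remark}

\subsection*{The oscillation principle}
The comparison of one-dimensional competitors with divergence-free fields, the one-dimensional barriers, and the transfer of logarithmic moments all come from \cite{Park}. The main change is to give the field a component tangent to the leaves. The gap between the two bounds is then quadratic in the oscillation of one scalar function over a leaf, and no sign condition on the mean curvature is needed. The canonical foliation makes this oscillation small, and foliations depending on $\eps$ make it smaller than any given power of $\eps$.

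\subsection*{Organization}
Section~\ref{sec:prelim} derives the bounds attached to a foliation. Section~\ref{sec:local} constructs the canonical foliation and matches the bounds. Section~\ref{sec:global} localizes the capacity and proves Theorem~\ref{thm:A}. Sections~\ref{sec:higher} and~\ref{sec:obstacle} prove Theorems~\ref{thm:B} and~\ref{thm:C}. Two auxiliary calculations are in Appendix~\ref{app}.

\section{Preliminaries and primal--dual bounds}\label{sec:prelim}

We take $0<\eps\le\frac12$. Constants $C,c>0$ are independent of $\eps$.

\subsection{The potential}
The isoperimetric inequality gives $\|u\|_{np/(n-p)}\le C\|\nabla u\|_p$ for $u\in\operatorname{Lip}_c(M)$. So \eqref{eq:cap} has a unique minimizer $u_\eps$ in the completion of $\operatorname{Lip}_c(M)$, and $0\le u_\eps\le1$. It is $p$-harmonic outside $K$ and $C^1$ up to $\partial K$ \cite{Lieberman}. Testing its equation with $\min(u_\eps,s)-su_\eps$ gives
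\begin{equation}\label{eq:slice}
 \int_{\{u_\eps<s\}}|\nabla u_\eps|^p\dd V=sC_M\qquad(0<s<1).
\end{equation}
The competitors $(1-\dist(\cdot,\Omega)/s)_+$ with $s$ small show that $\limsup C_M\le A$.

We use the following form of uniform convexity, proved after \cite[Lemma 2.1]{Park}. If vector fields $Y,Y'$ satisfy $\int|Y|^{p-2}Y\cdot(Y'-Y)=0$, then
\[
 \|Y'-Y\|_p^2\le\frac2{\eps p}\bigl(\|Y'\|_p^p-\|Y\|_p^p\bigr)\bigl(\|Y'\|_p+\|Y\|_p\bigr)^{1-\eps}.
\]
Thus competitors $u^*$ of bounded energy satisfy
\begin{equation}\label{eq:convex}
 \|\nabla u^*-\nabla u_\eps\|_p^2\le C\eps^{-1}\bigl(\|\nabla u^*\|_p^p-C_M\bigr).
\end{equation}

\subsection{Bounds from a foliation}
Let $\Sigma$ be smooth and connected, and let $U$ be a one-sided collar of $\Sigma$. Let $\tau:\overline U\to[0,d]$ be a smooth submersion with leaves $S_t=\{\tau=t\}$, where $S_0=\Sigma$ and $S_d$ is the other boundary of $U$. Let $C_U$ be the least $p$-energy on $U$ with boundary values $1$ on $S_0$ and $0$ on $S_d$, and let $v_\eps$ be the minimizer.

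Put $\ell=|\nabla\tau|^{-1}$ and $\nn=\ell\nabla\tau$, and let $H$ be the mean curvature of the leaves. Define
\[
 \beta=\ell H-\eps\,\ell\,\nn(\log\ell),\qquad m(t)=\int_{S_t}\ell^{-\eps},\qquad \omega(t)=\max_{S_t}\beta-\min_{S_t}\beta .
\]
By the first variation formula, $\bar\beta=m'/m$ is the mean of $\beta$ on $S_t$ with weight $\ell^{-\eps}$. Set
\[
 T=\int_0^dm^{-1/\eps}\dd t,\qquad d\rho=T^{-1}m^{-1/\eps}\dd t,\qquad u^*=\rho([\tau,d]),
\]
and
\[
 \Xi=\int\bigl(e^{C_0\omega^2/\eps}-1\bigr)\dd\rho,\qquad
 \Theta=\int\Bigl(\exp\Bigl(\frac1\eps\int_0^t\omega\Bigr)-1\Bigr)\dd\rho(t).
\]
The constant $C_0$ is fixed in the next proof. It depends only on bounds for $\ell^{\pm1}$ and on $C^2$ bounds for the leaves as graphs over $\Sigma$.

\begin{lemma}\label{lem:bounds}
\textup{(a)} The energy of $u^*$ is $T^{-\eps}$, and $T^{-\eps}(1+\Xi)^{-\eps}\le C_U\le T^{-\eps}$.

\textup{(b)} If $\Theta\le\frac12$, then $|v_\eps-u^*|\le C\Theta$ and $1-v_\eps\le2(1-u^*)$ on $U$, and $|\nabla v_\eps|=(1+O(\Theta))|\nabla u^*|$ on $\Sigma$.
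\end{lemma}

\begin{proof}
(a) The coarea formula gives the energy $T^{-p}\int m^{1-p/\eps}\dd t=T^{-\eps}$, and hence the upper bound.

On each leaf solve $\Delta_{S_t}\chi=\ell^{-\eps}(\bar\beta-\beta)$, with $\chi$ of mean zero. This is possible because the right side integrates to zero. Elliptic estimates give $|\nabla^{S_t}\chi|\le C\omega(t)$. Let
\[
 X=\frac1{m(\tau)}\bigl(\ell^{-\eps}\nn+\ell^{-1}\nabla^{S_t}\chi\bigr).
\]
The first summand has divergence $\ell^{-p}(\beta-\bar\beta)/m$. A field $Y$ tangent to the leaves has $\diver Y=\ell^{-1}\diver_{S_t}(\ell Y)$. Therefore $\diver X=0$, and $X$ has unit flux through each leaf. It follows that $-\int_UX\cdot\nabla v_\eps=1$, and H\"older's inequality gives $C_U\ge(\int_U|X|^{p/\eps})^{-\eps}$. The two summands of $X$ are orthogonal, so $|X|^2\le\ell^{-2\eps}m^{-2}(1+C\omega^2)$. Hence
\[
 \int_U|X|^{p/\eps}\dd V\le\int_0^dm^{-1/\eps}e^{C_0\omega^2/\eps}\dd t=T(1+\Xi).
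\]

(b) For a decreasing function $\phi$,
\[
 \Delta_p\phi(\tau)=\ell^{-p}|\phi'|^{\eps-1}(\eps\phi''+\beta\phi').
\]
Let $\beta_+(t)$ and $\beta_-(t)$ be the maximum and minimum of $\beta$ on $S_t$. Let $\rho_\pm$ be the probability measures proportional to $e^{E_\pm}\rho$, where $E_\pm=-\eps^{-1}\int_0^t(\beta_\pm-\bar\beta)$. The functions $\phi_\pm(t)=\rho_\pm([t,d])$ satisfy $\eps\phi_\pm''=-\beta_\pm\phi_\pm'$. By comparison, $\phi_+(\tau)\le v_\eps\le\phi_-(\tau)$, with equality on $\Sigma$. The three assertions follow, since $\int|e^{E_\pm}-1|\dd\rho\le\Theta$, $E_+\le0$ and $E_\pm(0)=0$.
\end{proof}

\section{Selection and local analysis}\label{sec:local}

In this section $\Omega=K$, and $\Sigma$ is connected and minimal. The first eigenfunction of $J$ defines an outward variation, so (H) implies $\lambda_1(J)\ge0$.

\subsection{The canonical foliation}
The following is a weighted version of the constant mean curvature foliation near a degenerate stable minimal hypersurface used in \cite{ACG,BBN}.

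\begin{lemma}\label{lem:foliation}
Problem \eqref{eq:g} has a unique solution with $g>0$ and $\sigma\ge0$, and $\sigma>0$ exactly when $\lambda_1(J)>0$. There is a smooth foliation by normal graphs $\Sigma_t=\{\exp_x(f_t(x)N(x))\}$, with $f_t=tg+O(t^2)$, such that
\[
 H_{\Sigma_t}=q(t)/g(x),\qquad q(t)=\sigma t+O(t^2),\qquad \int_{\Sigma_t}\log\ell=0 .
\]
\end{lemma}

\begin{proof}
Pairing \eqref{eq:g} with the first eigenfunction shows that $\sigma>0$ exactly when $\lambda_1(J)>0$. If $\lambda_1(J)=0$, then $g$ is the normalized first eigenfunction. If $\lambda_1(J)>0$, then $Jv=1/v$ has a unique positive solution (\cite[Lemma 3.1]{Park}; see \cite{Smith} for spheres), and $g$ is the normalized multiple of it.

Solve $H(f)=q/g$ and $\E(f/g)=t$ for $(f,q)\in C^{2,1/2}(\Sigma)\times\R$ by the implicit function theorem. The linearization $(f,q)\mapsto(Jf-q/g,\E(f/g))$ is Fredholm of index zero. An element of its kernel has $Q(f)=q\int f/g=0$. So $f$ is zero or a first eigenfunction, and the constraint forces $f=0$ and then $q=0$. The linearization is therefore invertible. It maps $(g,\sigma)$ to $(0,1)$, which identifies the derivatives at $t=0$. Elliptic regularity gives smoothness. Finally, reparametrize by $dt'/dt=\exp(|\Sigma_t|^{-1}\int_{\Sigma_t}\log\ell)$, which equals $1$ at $t=0$.
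\end{proof}

Following the orthogonal trajectories gives coordinates in which
\begin{equation}\label{eq:coords}
 \mathfrak g=\ell^2dt^2+h_t,\qquad \ell(\cdot,0)=g,\qquad \ell H=q(t)(1+O(t)),
\end{equation}
where the last factor is smooth. Put $\alpha=\log(a/A)$. Then $\alpha'=q(1+O(t))$ and $\alpha''(0)=\sigma$, and $\alpha(t)>0$ for $t>0$ by (H). Extended by zero to $t<0$, the function $\alpha$ is nonnegative and $C^{1,1}$. Glaeser's inequality therefore gives
\begin{equation}\label{eq:glaeser}
 (\alpha')^2\le C\alpha .
\end{equation}

\subsection{Matching of the two bounds}
Let $I_\eps=\int_0^de^{-\alpha/\eps}\dd t$.

\begin{proposition}\label{prop:match}
Take $\tau=t$ in Lemma~\ref{lem:bounds}, with $d$ small. Then
\[
 T^{-\eps}=AI_\eps^{-\eps}(1+O(\eps^2)),\qquad d\rho=(1+O(\eps))\dd\rho_\eps .
\]
If $k<\infty$, then $\Xi=O(\eps)$ and $\Theta=O(\delta)$. If $k=\infty$, then $\Xi=O(\eps^{1/3})$.
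\end{proposition}

\begin{proof}
Since $\log\ell$ has mean zero on each leaf, $m=a\,e^{O(\eps^2)}$. This proves the displayed formulas.

By \eqref{eq:coords}, $\omega\le C(t|\alpha'|+\eps)$. For small $d$, \eqref{eq:glaeser} then gives $C_0\omega^2\le\alpha/2+C\eps^2$. Using $e^s-1\le se^s$, we find
\begin{equation}\label{eq:Xi}
 \Xi\le\frac C{I_\eps}\int_0^d\Bigl(\frac{t^2(\alpha')^2}\eps+\eps\Bigr)e^{-\alpha/(2\eps)}\dd t .
\end{equation}

Let $k<\infty$. Then $\alpha/\eps=z^k(1+O(t))$, $I_\eps\ge c\delta$ and $t|\alpha'|\le C\eps z^k$, so $\Xi=O(\eps)$. Moreover $\eps^{-1}\int_0^t\omega\le C\delta(z^{k+1}+z)$, which is at most $z^k/4+C$ for small $d$. Since $d\rho\le Ce^{-z^k/2}\dd z$, we get $\Theta=O(\delta)$.

Let $k=\infty$. Then $\alpha\le C_jt^j$, and so
\begin{equation}\label{eq:flatI}
 c_j\eps^{1/j}\le I_\eps\le d\qquad\text{for every }j .
\end{equation}
By Lemma~\ref{lem:flat}, the integral in \eqref{eq:Xi} is $O(\eps^{2/5})$. Taking $j=15$ gives $\Xi=O(\eps^{1/3})$.
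\end{proof}

\section{Globalization and proof of Theorem~\ref{thm:A}}\label{sec:global}

\subsection{Exponential localization}
Here $K$ is any domain satisfying (H). For a bounded open neighborhood $W$ of $\Sigma$, let $C_W$ be the least energy of a competitor in $W^{1,p}(M)$ that equals $1$ on $K\cup(\Omega\setminus W)$ and $0$ outside $\Omega\cup W$. The next result is obtained in \cite{Park}, in the setting of that paper, from inverse mean curvature flow. We use Moser iteration, which needs no curvature bounds and works on both sides of $\Sigma$.

\begin{proposition}\label{prop:loc}
There is $c>0$ such that, for small $\eps$, we have $|u_\eps-1_\Omega|\le e^{-c/\eps}$ near $\partial W$ and
\[
 C_M\le C_W\le(1+Ce^{-c/\eps})C_M .
\]
\end{proposition}

\begin{proof}
\emph{Smallness in measure.} Fix a compact set $B$ and $\eta>0$. We claim that there is $c>0$ such that, for small $\eps$ and $s=e^{-c/\eps}$,
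\begin{equation}\label{eq:measure}
 |B\cap\{|u_\eps-1_\Omega|>s\}|\le\eta .
\end{equation}
Otherwise this fails along a sequence on which $\eps\to0$ and $c\to0$. By \eqref{eq:slice}, the competitors $\min(u_\eps/s,1)$ and $(u_\eps-1+s)_+/s$ both have energy $s^{-\eps}C_M=e^cC_M$, whose upper limit is at most $A$. Along a subsequence, each converges in $L^1_{\rm loc}$ to a function $v$ with $0\le v\le1$, $v=1$ on $K$ and $|Dv|(M)\le A$. The Sobolev inequality and Fatou's lemma give $v\in L^{n/(n-1)}$. By the coarea formula and (H), $v=1_\Omega$. The first competitor equals $1$ on $\{u_\eps>s\}$, and the second vanishes on $\{u_\eps<1-s\}$. So the measure in \eqref{eq:measure} tends to zero, a contradiction.

\emph{The pointwise bound.} Cover $\partial W$ by finitely many balls $B_r$ whose doubles $B_{2r}$ avoid $\Sigma$. On such a double put $\phi=(|u_\eps-1_\Omega|-s)_+$, which vanishes on $K$. Let $\zeta$ be a cutoff function, $\vartheta>0$ and $\gamma\ge2\eps$. Test the equation with $\zeta^p((\phi+\vartheta)^{\gamma p-\eps}-\vartheta^{\gamma p-\eps})$. For $\psi=(\phi+\vartheta)^\gamma$ this gives
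\[
 \|\zeta\nabla\psi\|_p\le\frac{\gamma p}{\gamma p-\eps}\|\psi\nabla\zeta\|_p\le2\|\psi\nabla\zeta\|_p .
\]
Thus $\|\zeta\psi\|_{pn/(n-1)}\le C\|\psi\nabla\zeta\|_p$, uniformly in $\eps$, $\gamma$ and $\vartheta$. Iterate with $\gamma=2\eps(n/(n-1))^i$, $i\ge0$, and let $\vartheta\downarrow0$. The result is
\[
 \sup_{B_r}\phi^{2\eps}\le C_r\|\phi^{2\eps}\|_{L^p(B_{2r})}\le C_r\,|B_{2r}\cap\{\phi>0\}|^{1/p}.
\]
Choose $\eta$ in \eqref{eq:measure} so that the right side is at most $\frac12$. Then $|u_\eps-1_\Omega|\le s':=s+2^{-1/(2\eps)}$ on all the balls $B_r$.

Finally, $\min\{1,(u_\eps-s')_+/(1-2s')\}$ on $W$, extended by $1_\Omega$, is a competitor for $C_W$. Hence $C_W\le(1-2s')^{-p}C_M$. The inequality $C_M\le C_W$ is clear.
\end{proof}

Suppose that $\Omega=K$ and that $U$ is an exterior collar with outer boundary $\Sigma_d$. Take $W$ with $W\setminus K=U$. Then $C_W=C_U$, and the comparison principle gives
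\begin{equation}\label{eq:sandwich}
 v_\eps\le u_\eps\le e^{-c/\eps}+(1-e^{-c/\eps})v_\eps\quad\text{on }U,
\end{equation}
with equality on $\Sigma$.

\subsection{Proof of Theorem~\ref{thm:A}}
(i) Formula \eqref{eq:A} and its version for $k=\infty$ follow from Lemma~\ref{lem:bounds}(a) and Propositions~\ref{prop:match} and~\ref{prop:loc}. For $k<\infty$ we have $I_\eps=\delta\,\Gamma(1+1/k)(1+O(\delta))$. For $k=\infty$ we have \eqref{eq:flatI}. These give the limit $1/k$, and also the value of $\kappa_0$ in Theorem~\ref{thm:B}.

(ii) Extend $u^*$ by $1$ on $K$ and by $0$ beyond $\Sigma_d$. By \eqref{eq:convex} and the results just cited,
\begin{equation}\label{eq:gradclose}
 \|\nabla u^*-\nabla u_\eps\|_p\le C\sqrt\eps\quad\text{if }k<\infty,
\end{equation}
and the same holds with $\eps^{1/6}$ if $k=\infty$. The normalized energy measure of $u^*$ is
\[
 d\mu^*=\frac{\ell^{-\eps}\dd A_{h_t}}{m(t)}\dd\rho(t)=(1+O(t+\eps))\dd\nu\dd\rho_\eps .
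\]
H\"older's inequality gives $\|\mu_\eps-\mu^*\|_{\rm TV}\le C\|\nabla u^*-\nabla u_\eps\|_p$. Since $\alpha>0$ on $(0,d]$, the measures $\rho_\eps$ concentrate at $0$. This proves the first assertion.

Let $k<\infty$. In the variable $z$, the density of $\rho$ is $\gamma_k(z)\exp O(\delta(1+z^{k+1}))$ and is bounded by $Ce^{-z^k/2}$. It is therefore within $C\delta$ of $\gamma_k$ in $L^1$, with any fixed polynomial weight. Since $\sqrt\eps\le C\delta$, the total variation estimate follows. The same description of $\rho$ gives the two uniform estimates for $u^*$. Lemma~\ref{lem:bounds}(b) and \eqref{eq:sandwich} transfer them to $u_\eps$.

(iii) We use the estimate of Kotschwar--Ni \cite[Theorem 1.1]{KN}. If $v>0$ is $p$-harmonic on a ball of radius $s\le1$, and $1<p<2$, then $|\nabla\log v|\le C/(\eps s)$ at the center. Here $C$ depends only on $n$ and on a lower bound for the sectional curvature.

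By Lemma~\ref{lem:bounds}(b) and \eqref{eq:sandwich}, $1-u_\eps\le C\delta^{-1}\dist(\cdot,K)$. Applying the estimate to $1-u_\eps$ gives $|\nabla u_\eps|\le C\eps^{-2}$ on $M$. Let $r$ be the radial coordinate of the end. For a large fixed $R$ and small $\eps$, the function $(R/r)^{(n-2)/\eps}$ is $p$-superharmonic on $\{r\ge R\}$, so it dominates $u_\eps$ there, as in \cite[Lemma 4.1]{Park}. Applying the estimate to $u_\eps$ gives
\begin{equation}\label{eq:tail}
 |\nabla u_\eps|\le C\eps^{-1}(R/r)^{(n-2)/\eps}\qquad(r\ge2R).
\end{equation}

For $j=1,2$ let $\Psi(s)=s^p\log^j(\delta s)$. We have $|\Psi'|\le C|\log\eps|^2$ on $[\eps,C\eps^{-2}]$, and $|\Psi|\le C\eps|\log\eps|^2$ on $[0,\eps]$. Also $|\Psi(s)|\le C|\log\eps|^2s^{1/2}$ on $[0,1]$. Use the first two bounds and \eqref{eq:gradclose} on the compact complement of $\{r>2R\}$. Use the third bound and \eqref{eq:tail} on $\{r>2R\}$. This gives
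\[
 \int_M\bigl|\Psi(|\nabla u_\eps|)-\Psi(|\nabla u^*|)\bigr|\dd V\le C\sqrt\eps\,|\log\eps|^2 .
\]
On the collar,
\[
 \log(\delta|\nabla u^*|)=\log\gamma_k(z)-\log g(x)+O\bigl(\delta(1+z^{k+1})\bigr).
\]
So the first two moments of $\log(\delta|\nabla u_\eps|)$ under $\mu_\eps$ agree with those of $\log\gamma_k(z)-\log g(x)$ under $\nu\otimes\gamma_k\dd z$, up to $O(\delta+\sqrt\eps|\log\eps|^2)$. Under the latter measure, $x$ and $z$ are independent, and $z^k$ has the Gamma law of shape $1/k$, whose variance is $1/k$.\qed

\section{Higher orders and proof of Theorem~\ref{thm:B}}\label{sec:higher}

Let $k<\infty$. For each integer $j_0\ge2$ we construct a foliation with $\omega=O(\eps^{j_0})$ in the layer, up to a polynomial factor in $z$. In the coordinates \eqref{eq:coords}, define $\tau$ by
\[
 \tau(x,t+\psi(x,t))=t,\qquad \psi(x,0)=0 .
\]
In this section $\nabla$ acts on $x$. The new lapse is $(1+\psi_t)(\ell^{-2}+|\nabla\psi|^2)^{-1/2}$, with the metric evaluated at $(x,t+\psi)$. Hence, as a function of $(x,t)$, the quantity $\beta$ has the form
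\begin{equation}\label{eq:beta}
\begin{split}
 \beta[\psi]={}&(1+\psi_t)\,B(x,t+\psi,\nabla\psi,\nabla^2\psi)-\frac{\eps\psi_{tt}}{1+\psi_t}\\
 &+\eps\,B_1(x,t+\psi,\nabla\psi,\nabla^2\psi,\psi_t,\nabla\psi_t),
\end{split}
\end{equation}
where $B$ and $B_1$ are smooth and independent of $\eps$. The function $B$ is the mean curvature of the graph times $(\ell^{-2}+|\nabla\psi|^2)^{-1/2}$. Thus $B(x,t,0,0)=kbt^{k-1}+O(t^k)$. Since $\Sigma$ is minimal, the linearization of $B$ in $\psi$ at $t=0$, $\psi=0$ is
\[
 \varphi\mapsto gJ(g\varphi)=(\mathcal D+\sigma)\varphi,\qquad \mathcal D\varphi=-\diver(g^2\nabla\varphi).
\]

\subsection{The formal solution}
Put $y=t/\sqrt\eps$. For integers $i\ge0$ define a class $\mathcal P_i$ of smooth functions on $\Sigma\times[0,\infty)$ as follows.
\begin{itemize}
\item If $k\ge3$, an element is a polynomial in $y$ of degree at most $i$, with coefficients in $C^\infty(\Sigma)$, plus a function that decays rapidly with all its derivatives.
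\item If $k=2$, an element is any function all of whose derivatives grow at most polynomially.
\end{itemize}
A \emph{term} is an expression $\eps^{j/2}f(x,y)$ with $j\in\mathbb Z$ and $f\in\mathcal P_i$. We assign it the \emph{weight} $\frac j2-i(\frac12-\frac1k)$.

Thus $\eps$ has weight $1$ and $t$ has weight $1/k$. Weights add under products and are preserved by $\nabla$. The operator $\partial_t$ lowers them by at most $\frac12$, and $\int_0^t$ raises them by $1/k$. A term of weight $w$ is bounded by $C\eps^w$ times a polynomial in $z$.

If $\psi$ is a finite sum of terms of weight at least $1$, then all arguments in \eqref{eq:beta} other than $x$ have positive weight. Taylor's formula then expands $\beta[\psi]$ into terms, to any prescribed weight. Wherever those arguments are small, the remainder after removing the terms of weight less than $w$ is bounded by $C\eps^w$ times a polynomial in $z$. We write $\mathcal O(w)$ for an expression whose expansion contains only weights at least $w$.

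Let $\varphi$ be a finite sum of terms of weight at least $w\ge1$. We claim that
\begin{equation}\label{eq:lin}
 \beta[\psi+\varphi]-\beta[\psi]=\mathcal L\varphi+\mathcal O\bigl(w+\tfrac1{2k}\bigr),\qquad
 \mathcal L=\mathcal D+\sigma(1+y\partial_y)-\partial_y^2 .
\end{equation}
Indeed, the change in $B$ contributes $(\mathcal D+\sigma)\varphi+\mathcal O(w+\frac1k)$. The second summand of \eqref{eq:beta} contributes $-\varphi_{yy}+\mathcal O(w+\frac12)$, and the third contributes $\mathcal O(w+\frac12)$. What remains is
\[
 \varphi_tB=kbt^{k-1}\varphi_t+\mathcal O(w+\tfrac12).
\]
For $k=2$ the first summand here is $\sigma y\varphi_y$. For $k\ge3$ we have $\sigma=0$, and that summand has weight at least $w+\frac12-\frac1k\ge w+\frac1{2k}$. This proves \eqref{eq:lin}.

Initially $\beta[0]=kbt^{k-1}+\mathcal O(1)$. By Lemma~\ref{lem:linear}, any term can be cancelled, modulo a term independent of $x$, by $\mathcal L\varphi$ for a term $\varphi$ of the same weight that vanishes at $y=0$. By \eqref{eq:lin}, cancelling the lowest terms in this way raises the weight of the error by at least $\frac1{2k}$. After finitely many steps,
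\begin{equation}\label{eq:formal}
 \beta[\psi]=kbt^{k-1}+G(t)+\mathcal O(j_0),
\end{equation}
where $\psi$ and $G$ are finite sums of terms of weight at least $1$, and $G$ is independent of $x$.

\subsection{Proof of Theorem~\ref{thm:B}}
Choose $0<\eta\le\frac1{2k}$ so small that, on $\{z\le2\eps^{-\eta}\}$,
\begin{gather*}
 |\psi|+|\nabla\psi|+|\nabla^2\psi|+\sqrt\eps\,(|\psi_t|+|\nabla\psi_t|)+\eps|\psi_{tt}|\le C\eps^{1-\frac1{4k}},\\
 t^{k-1}\le C\eps^{\frac12-\frac1{4k}},\qquad \Bigl|\frac1\eps\int_0^tG\Bigr|\le C .
\end{gather*}
Multiply $\psi$ by $\chi(\eps^\eta z)$, where $\chi$ is smooth, equals $1$ on $[0,1]$, and vanishes on $[2,\infty)$. Each $t$-derivative of the cutoff costs at most $C\eps^{-1/2}$, so these bounds persist. We obtain a foliation of the fixed collar $U$, to which Lemma~\ref{lem:bounds} applies with $C_0$ independent of $\eps$.

By \eqref{eq:beta}, $\beta[\psi]-\beta[0]=O(\eps^{1-1/(2k)})$. This difference is supported in an interval of $t$ of length $O(\eps^{1/(2k)})$. Consequently, on all of $[0,d]$,
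\[
 \int_0^t\bar\beta=bt^k+O(t^{k+1}+\eps),\qquad \int_0^t\omega\le C(t^{k+1}+\eps),\qquad \omega^2\le C(t^{2k}+\eps).
\]
For small $d$, the region $z>\eps^{-\eta}$ therefore contributes less than any power of $\eps$ to $\Xi$, to $\Theta$, and to
\[
 I=\int_0^d\exp\Bigl(-\frac1\eps\int_0^t\bar\beta\Bigr)\dd t .
\]
On the region $z\le\eps^{-\eta}$, \eqref{eq:formal} bounds $\omega$ by $C\eps^{j_0}$ times a polynomial in $z$. Hence $\Xi+\Theta=O(\eps^{j_0-1})$. Lemma~\ref{lem:bounds}, Proposition~\ref{prop:loc} and \eqref{eq:sandwich} now give
\begin{equation}\label{eq:final}
 C_M=m(0)\,I^{-\eps}\bigl(1+O(\eps^{j_0})\bigr),\qquad
 |\nabla u_\eps|\big|_\Sigma=\frac{1+O(\eps^{j_0-1})}{g\,(1+\psi_t(\cdot,0))\,I},
\end{equation}
where $m(0)=\int_\Sigma\bigl(g(1+\psi_t(\cdot,0))\bigr)^{-\eps}\dd A$.

The function $\psi_t(\cdot,0)$ is a polynomial in $\sqrt\eps$ with smooth coefficients and no constant term. It remains to expand $I$. By \eqref{eq:formal}, its integrand is $e^{-z^k}\exp(-\eps^{-1}\int_0^tG)$, up to an error that contributes $O(\delta\eps^{j_0-1})$. The exponent $\eps^{-1}\int_0^tG$ is a finite sum of terms of weight at least $1/k$. Expanding the exponential, we find that $I/\delta$ equals, up to $O(\eps^{j_0-1})$, the constant $\Gamma(1+1/k)$ plus finitely many integrals
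\[
 \eps^{j/2}\int_0^\infty f(\delta z/\sqrt\eps)\,e^{-z^k}\dd z,
\]
each of size $O(\eps^{1/k})$. If $k=2$, or if $f$ is a monomial, such an expression is a constant times an integer power of $\eps^{1/k^*}$. If $k\ge3$ and $f$ decays rapidly, it equals
\[
 \eps^{(j+1)/2}\delta^{-1}\int_0^\infty f(y)\exp(-b\eps^{k/2-1}y^k)\dd y .
\]
Taylor's formula expands this to any order in integer powers of $\eps^{1/k^*}$.

Substituting in \eqref{eq:final} gives both expansions, since $j_0$ is arbitrary. The coefficients do not depend on $j_0$, by uniqueness of asymptotic expansions. The construction used only Taylor coefficients of the metric along $\Sigma$.\qed

\section{General obstacles and proof of Theorem~\ref{thm:C}}\label{sec:obstacle}

A closed $C^{1,1}$ hypersurface has positive reach. For small $d$, the map $(x,r)\mapsto\exp_x(rN(x))$ is therefore a bi-Lipschitz chart from $\Sigma\times(-d,d)$ onto a neighborhood $W$ of $\Sigma$. At almost every $x$, the Jacobi equation along the normal geodesic gives
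\begin{equation}\label{eq:fermi}
\begin{gathered}
 \mathfrak g=dr^2+h_r,\qquad h_r=(1+O(r))h_0,\\
 dV=e^w\dd A\dd r,\qquad w=Hr+\tfrac12Vr^2+O(|r|^3),
\end{gathered}
\end{equation}
with uniform remainders. Let $\varrho=\dist(\cdot,K)|_\Sigma$. Then $K\cap W\subset\{r\le-\varrho(x)\}$. If $x\in\Sigma\cap K$, then $\Sigma$ is tangent to $\partial K$ at $x$, so $\{x\}\times(-d,0]\subset K$ for small $d$.

By Rellich's theorem, strict stability makes $Q$ coercive on $\mathcal H$. It also makes $Q(v)+\lambda\int Hv^2$ coercive on $H^1(\Sigma)$ for large $\lambda$. Under (L), the maximizer $g_Z$ exists by the direct method and is unique by strict concavity. It satisfies $\log g_Z\in L^1(Z)$ and, by scaling, $Q(g_Z)=|Z|$.

\begin{lemma}\label{lem:L}
If $\partial K$ has positive mean curvature at every point of $\Sigma\cap K$, then \textup{(L)} holds.
\end{lemma}

\begin{proof}
We have $H\ge c$ almost everywhere on $\Sigma\cap K$, so $Z=F$ up to a null set and $\varrho\in\mathcal H$. Near $\Sigma\cap K$, the function $\varrho$ is the restriction of the smooth signed distance to $\partial K$. It is nonnegative and $C^{1,1}$ there, so $|\nabla\varrho|^2\le C\varrho$. Since $F$ is minimal, $\Delta\varrho$ on $F$ is the tangential trace of the ambient Hessian, which approaches the mean curvature of $\partial K$ at the contact set. Thus $\Delta\varrho\ge c$ on some set $\{0<\varrho<\varrho_0\}$. For small $\gamma>0$ it follows that $\Delta(\varrho^{1-\gamma})\ge c'\varrho^{-\gamma}$ there.

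Integrate over $\{\varrho_1<\varrho<\varrho_0\}$, with $\varrho_0,\varrho_1$ regular values. The boundary term at $\varrho_1$ is nonpositive. Letting $\varrho_1\downarrow0$ gives $\varrho^{-\gamma}\in L^1(F)$, and hence $\log\varrho\in L^1(Z)$.
\end{proof}

\subsection{The lower bound}
For large $\lambda$ put $\theta=1_Z+\lambda^{-1}1_{\Sigma_+}$, and let $v=v_\lambda>0$ solve
\begin{equation}\label{eq:penal}
 Jv+\lambda Hv=\theta/v\quad\text{on }\Sigma .
\end{equation}
A solution exists because, on each component, small and large multiples of the first eigenfunction of $J+\lambda H$ are a subsolution and a supersolution. It is $C^1$ and has bounded Laplacian.

Testing \eqref{eq:penal} with $v$ gives $Q(v_\lambda)+\lambda\int Hv_\lambda^2\le|Z|+A/\lambda$. So $v_\lambda$ is bounded in $H^1$ as $\lambda\to\infty$, and every weak limit lies in $\mathcal H$ and satisfies $Q\le|Z|$. Fatou's lemma, applied to $v_\lambda-\log v_\lambda$, and the definition of $g_Z$ give
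\begin{equation}\label{eq:penlim}
 \limsup_{\lambda\to\infty}\int_Z\log v_\lambda\le\int_Z\log g_Z .
\end{equation}

Fix $\lambda$ and $\eta\in(0,1)$, and put $\xi=\nabla v/v$. For a measurable function $\kappa$ on $\Sigma$ with $|\kappa-1|\le d$, define
\[
 X=e^{-w}\Bigl[\Bigl(\kappa(x)+\frac{r^2}2\diver\xi\Bigr)\partial_r-r\xi\Bigr].
\]
Integrating by parts in $r$ and in $x$, and using $\int_\Sigma\diver\xi=0$, we see that every competitor $u$ for $C_W$ satisfies
\begin{equation}\label{eq:flux}
 -\int_{W\setminus K}X\cdot\nabla u\dd V=\int_\Sigma\kappa\dd A .
\end{equation}
Since $\diver\xi+|\xi|^2=\Delta v/v$, equations \eqref{eq:fermi} and \eqref{eq:penal} give
\[
 \log|X|=\log\kappa-Hr-\frac{r^2}2\Bigl(\frac\theta{v^2}-\lambda H\Bigr)+O_\lambda(d\cdot r^2).
\]
At almost every point of $W\setminus K$, either $r>0$ or $H(x)=0$. If $d$ is small in terms of $\lambda$ and $\eta$, then on $W\setminus K$ we have $e^w\le e^\eta$ and
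\[
 \log|X|\le\log\kappa-\Phi,\qquad \Phi=(1-\eta)\Bigl(Hr+\frac{\theta r^2}{2v^2}\Bigr)\ge0 .
\]

Let $I(x)=e^\eta\int e^{-\Phi/\eps}\dd r$, where the integral is over $(0,\infty)$ if $x\in K$ and over $\R$ if $x\in F$. Then $c\eps\le I\le C\sqrt\eps$. For small $\eps$ we may therefore choose $\kappa=I^{-\eps}$. With this choice,
\[
 \int_{W\setminus K}|X|^{p/\eps}\dd V\le\int_\Sigma\kappa^{p/\eps}I\dd A=\int_\Sigma\kappa\dd A .
\]
Young's inequality $|\nabla u|^p\ge-pX\cdot\nabla u-\eps|X|^{p/\eps}$ and \eqref{eq:flux} yield
\[
 C_W\ge\int_\Sigma I^{-\eps}\dd A\ge A-\eps\int_\Sigma\log I\dd A .
\]
Up to a factor $e^\eta/(1-\eta)$, the function $I$ is at most $\eps/H$ on $\Sigma_+$, at most $\sqrt{\pi\eps/2}\,v$ on $Z\cap K$, and at most $2\sqrt{\pi\eps/2}\,v$ on $F$. Apply Proposition~\ref{prop:loc}. Let $\eps\downarrow0$, then $\eta\downarrow0$, and then $\lambda\to\infty$. By \eqref{eq:penlim}, $\limsup R_\eps\le|F|\log2$.

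\subsection{The upper bound}
Let $\mathsf q,\mathsf e$ be smooth functions on $[0,1]$ with positive derivatives and $\mathsf e(0)=0$. Let $v,\zeta\in\mathcal H$ be bounded and nonnegative, with $\log v\in L^1(Z)$, and let $\vartheta>0$ be Lipschitz on $\Sigma$. Put
\[
 f_s=\sqrt\eps\,\bigl(\mathsf q(s)v+\zeta\bigr)+\eps\,\mathsf e(s)\vartheta\qquad(0\le s\le1),
\]
and suppose that $f_0\ge-\varrho$ for small $\eps$. Define $u=1-s$ on the graph $r=f_s(x)$, with $u=1$ inside these graphs and $u=0$ outside them.

Since $c\eps\le\partial_sf_s\le C$, the function $u$ is, on $W$, a truncation of a $C^1$ function of $(r,v,\zeta,\vartheta)$. So $u\in H^1$, and it is a competitor for $C_M$. Its energy is
\[
 \int_0^1\!\!\int_\Sigma e^{w(x,f_s)}\bigl(1+|\nabla f_s|^2_{h_{f_s}}\bigr)^{p/2}(\partial_sf_s)^{-\eps}\dd A\dd s .
\]
We use \eqref{eq:fermi}, the inequality $(1+x)^{p/2}\le1+px/2$, and the expansion
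\[
 (\partial_sf_s)^{-\eps}=1-\eps\log\partial_sf_s+O(\eps^2|\log\eps|^2).
\]
On $\Sigma_+$ we have $f_s=\eps\,\mathsf e\vartheta$. On $Z$ we have $H=0$ and $\partial_sf_s\ge\sqrt\eps\,\mathsf q'v$. Hence
\begin{equation}\label{eq:upper}
\begin{split}
 \frac{C_M-A}\eps\le{}&\int_0^1\!\!\int_{\Sigma_+}\bigl(\mathsf eH\vartheta-\log(\eps\,\mathsf e'\vartheta)\bigr)\dd A\dd s\\
 &+\int_0^1\Bigl(\frac12Q(\mathsf qv+\zeta)-\int_Z\log(\sqrt\eps\,\mathsf q'v)\dd A\Bigr)\dd s+o(1).
\end{split}
\end{equation}
All the data are fixed while $\eps\downarrow0$, and are optimized afterwards.

Take $\mathsf e(s)=-\log(1-(1-\eta)s)$. As $\eta\downarrow0$, both $\int\mathsf e$ and $\int\log\mathsf e'$ tend to $1$. Let $\vartheta$ approximate $1/(H+\eta)$ boundedly in measure, with a positive lower bound. The first line of \eqref{eq:upper} then approaches $\int_{\Sigma_+}\log(H/\eps)$, with an error independent of $\eps$.

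Let $\mathcal G$ be the distribution function of the absolute value of a standard normal variable. Take $\mathsf q(s)=\mathcal G^{-1}(\eta+(1-2\eta)s)$, $\zeta=0$ and $v=\min(g_Z,1/\eta)$. Then $f_0\ge0$. As $\eta\downarrow0$,
\[
 \int_0^1\mathsf q^2\to1,\qquad \int_0^1\log\mathsf q'\to\frac12+\log\sqrt{\frac\pi2},\qquad Q(v)\to|Z| .
\]
So the second line of \eqref{eq:upper} approaches $-\int_Z\log(\sqrt{\pi\eps/2}\,g_Z)$. This proves $\liminf R_\eps\ge0$, and settles the case $F=\emptyset$.

Finally, suppose that $\mathcal H=H^1_0(F)$. Let $\mathcal G$ be the distribution function of the standard normal variable itself. This increases the limit of $\int\log\mathsf q'$ by $\log2$, but now $\mathsf q(0)<0$. Choose a Lipschitz function $\varphi\ge0$, compactly supported in $F$ and close to $v$ in $H^1$, and put $\zeta=|\mathsf q(0)|(v-\varphi)_+$. For fixed $\eta$, the function $\zeta$ can be made arbitrarily small in $H^1$. Moreover,
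\[
 f_0\ge-\sqrt\eps\,|\mathsf q(0)|\varphi\ge-\varrho
\]
for small $\eps$, because $\varrho$ is bounded below on the support of $\varphi$. Thus \eqref{eq:upper} gives $\liminf R_\eps\ge|Z|\log2\ge|F|\log2$. This completes the proof of Theorem~\ref{thm:C}.\qed

\appendix
\section{Asymptotic calculations}\label{app}

\subsection{Flat area profiles}
The next lemma does not require $\alpha$ to be monotone. Its proof uses polynomial approximation, as in the quantitative Sard theorem of Yomdin \cite{Yomdin}.

\begin{lemma}\label{lem:flat}
If $\alpha\ge0$ is smooth on $[0,d]$ and $(\alpha')^2\le C\alpha$, then $\int_0^d(\alpha')^2e^{-\alpha/(2\eps)}\dd t=O(\eps^{7/5})$.
\end{lemma}

\begin{proof}
Put $\lambda=\eps^{19/20}$. The set $\{\alpha>\lambda\}$ contributes less than any power of $\eps$. Divide $[0,d]$ into $O(\lambda^{-1/40})$ intervals of length at most $\lambda^{1/40}$. On each of them, a Taylor polynomial $P$ of degree $40$ satisfies $|\alpha-P|+|\alpha'-P'|\le C\lambda$. Since $P$ has at most $40$ intervals of monotonicity, $\int_{\{|P|\le C\lambda\}}|P'|\le C\lambda$. Summing over the intervals gives $\int_{\{\alpha\le\lambda\}}|\alpha'|\le C\lambda^{39/40}$. On the same set $|\alpha'|\le C\lambda^{1/2}$, and $\lambda^{59/40}\le\eps^{7/5}$.
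\end{proof}

\subsection{The layer operator}

\begin{lemma}\label{lem:linear}
For every $f\in\mathcal P_i$ there is $\varphi\in\mathcal P_i$ such that $\varphi(\cdot,0)=0$ and $\mathcal L\varphi-f$ is independent of $x$.
\end{lemma}

\begin{proof}
Let $k=2$, so that $\sigma>0$ and $\mathcal L$ satisfies the maximum principle. Choose an integer $j\ge2$ with $|f|\le C(1+y)^j$. For large $C_j$,
\[
 \mathcal L(y^j+C_j)=\sigma(j+1)y^j-j(j-1)y^{j-2}+\sigma C_j\ge c(1+y)^j .
\]
Solve $\mathcal L\varphi=f$ on $\Sigma\times[0,R]$ with zero boundary values, and let $R\to\infty$. The barrier gives a solution with $|\varphi|\le C(1+y)^j$. Schauder estimates on balls of radius comparable to $(1+y)^{-1}$, and on half-balls at $y=0$, bound each derivative by a polynomial.

Let $k\ge3$, so that $\mathcal L=\mathcal D-\partial_y^2$. After subtracting $\E f$, we may assume that $f(\cdot,y)$ has mean zero for each $y$. On functions of mean zero, the self-adjoint elliptic operator $\mathcal D$ is positive, because $\Sigma$ is connected. For the polynomial part $f_1$ of $f$, take the finite sum $\sum_{j\ge0}\mathcal D^{-j-1}\partial_y^{2j}f_1$. Extend the rapidly decaying part to a Schwartz function of $y\in\R$ with mean zero in $x$, and apply $(\mathcal D+\xi^2)^{-1}$ to its Fourier transform in $y$. The sum $\varphi_0$ of the two solutions lies in $\mathcal P_i$ and has mean zero. Then $\varphi=\varphi_0-e^{-y\sqrt{\mathcal D}}\varphi_0(\cdot,0)$ has the required properties.
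\end{proof}

\end{document}
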